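\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}

\title[Space-time unique continuation]{Space-time strong unique continuation for sublinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
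We consider local solutions of backward parabolic equations with a sublinear term modeled on $|u|^{q-2}u$, $1\le q<2$. We show that if $u(\cdot,0)$ vanishes at one point faster than $|x|^{2/(2-q)}$, then $u$ is zero in the whole space-time cylinder. No growth or boundary condition is imposed, in contrast with the heat equation. The exponent is optimal when $n\ge2$. The principal part may be less than Lipschitz, subject to an Osgood condition which we show to be necessary. The proof combines a Weiss type monotonicity formula at the critical exponent with a Carleman type estimate on heat balls.
\end{abstract}

\section{Introduction}

This paper is concerned with unique continuation for local solutions of the backward sublinear parabolic equation \eqref{sub} below, whose model is
\begin{equation}\label{model}
\partial_tu+\Delta u+|u|^{q-2}u=0,\qquad 1\le q<2 .
\end{equation}
An elliptic equation has the strong unique continuation property (sucp) if only the zero solution can vanish to infinite order at a point. For a parabolic equation in $\Om\times[0,T)$ there are two versions of this property. Suppose that $u(\cdot,0)$ vanishes to infinite order at a point. \emph{Space like} sucp is the conclusion that $u(\cdot,0)\equiv0$. \emph{Space-time} sucp is the conclusion that $u\equiv0$ in the whole cylinder.

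\medskip

For linear elliptic equations the subject goes back to Carleman \cite{Car}. Lipschitz principal parts were treated by Aronszajn, Krzywicki and Szarski \cite{AKS}, and by Garofalo and Lin \cite{GL} through the frequency function. Jeznach \cite{Je} recently reached moduli of continuity of Osgood type.

For linear parabolic equations, space like sucp is due to Escauriaza and Fern\'andez \cite{EF, Fe}; see also \cite{EFV}, and Koch and Tataru \cite{KT} for rougher coefficients. Space-time sucp holds for global solutions of controlled growth, as shown by Poon \cite{Po}. For local solutions it is false: Jones \cite{Jo} constructed a nonzero caloric function supported in a time strip. Del Santo and Prizzi \cite{DP} identified the Osgood condition in time as the threshold for global backward uniqueness. Del Santo, J\"ah and Paicu \cite{DJP} paired an Osgood modulus $\mu$ in time with the modulus $\sqrt{\mu(h^2)}$ in space.

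\medskip

Sublinear equations are outside this theory, since the potential $|u|^{q-2}$ is too singular on the zero set of $u$. In the elliptic case, Soave and Weth \cite{SW} proved weak unique continuation and R\"uland \cite{Ru} proved sucp. Soave and Terracini \cite{ST} showed that nonzero solutions of $-\Delta u=\lambda_+(u^+)^{q-1}-\lambda_-(u^-)^{q-1}$, $\lambda_\pm>0$, vanish to order at most $2/(2-q)$.

In the parabolic case, Banerjee and Manna \cite{BM} proved space like sucp for $1<q<2$. Arya and Banerjee \cite{AB} then obtained space-time sucp for global solutions with $|u|\le Ne^{N|x|^2}$, assuming that the principal part is Lipschitz with a decaying gradient. They reached $q=1$ for the Laplacian and bounded solutions, and asked about variable coefficients in that case. Both papers assume vanishing to infinite order, and both refer to Jones' example as the obstacle to a stronger statement. We show that for sublinear equations this obstacle does not exist.

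\medskip

Let $\Om\subset\R^n$ be a connected open set containing $0$, and write $X=(x,t)$. We study
\begin{equation}\label{sub}
\partial_tu+\dv(A(X)\nabla u)+b\cdot\nabla u+Vu+f(X,u)=0\quad\text{in }\Om\times[0,T).
\end{equation}
The following assumptions are to hold on each compact subset of $\Om\times[0,T)$, with constants $C_0,\lambda$ that may depend on the subset. The coefficients $b$ and $V$ are bounded. The function $f$ is Borel, bounded for bounded $s$, continuous for $s\neq0$, and $f(X,0)=0$. Put $F(X,s)=\int_0^sf(X,s')\,ds'$. We assume that $F$ is Lipschitz in $X$ and that, for some $1\le p\le q<2$ and all $0<|s|<1$,
\begin{equation}\label{a1}
0<sf(X,s)\le qF(X,s),\qquad |\nabla_XF|\le C_0F,\qquad |f(X,s)|\le C_0|s|^{p-1}.
\end{equation}
The matrix $A$ is symmetric, $\lambda\mathbb I\le A\le\lambda^{-1}\mathbb I$, and $A=A_1+A_2$. The first part is as in \cite{BM}: for some $\beta\in(0,1)$,
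\begin{equation}\label{coef1}
|A_1(x,t)-A_1(y,s)|\le C_0(|x-y|^2+|t-s|)^{\beta/2},\quad |\nabla A_1|\le C_0|x|^{\beta-1},\quad |\partial_tA_1|\le C_0t^{\beta/2-1}.
\end{equation}
(On compact sets this includes the case $\beta=1$.) The second part has the moduli of \cite{DJP}:
\begin{equation}\label{coef2}
|A_2(x,t)-A_2(y,s)|\le C_0\Big(\sqrt{\mu(|x-y|^2)}+\mu(|t-s|)\Big).
\end{equation}
Here $\mu$ is a modulus, that is, a continuous increasing concave function with $\mu(0)=0$ and $\mu(1)=1$. We require
\begin{align}
&\mu(h)\le C_\ve h^{1-\ve}\quad\text{for all }\ve>0\text{ and }0<h\le1,\label{tame}\\
&\int_0^1\frac{dh}{\mu(h)}=\infty .\label{osg}
\end{align}
Examples are $\mu(h)=h$ and $\mu(h)\sim h\log(1/h)$. Set
\[
\gamma=\frac2{2-q},\qquad d=\frac qp\,\gamma .
\]
Our main result is the following.

\begin{thrm}\label{main}
Assume \eqref{a1}--\eqref{osg}, and let $u\in L^\infty_{loc}(\Om\times[0,T))$ be a weak solution of \eqref{sub}.
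\begin{enumerate}
\item[(i)] If $\int_{B_r}u(x,0)^2dx=o(r^{n+2d})$ as $r\to0$, in particular if $u(x,0)=o(|x|^d)$, then
\[
u\equiv0\quad\text{in }\Om\times[0,T).
\]
\item[(ii)] If $p=q$, then either $u\equiv0$ in $\Om\times[0,T)$, or
\[
\liminf_{r\to0}\ r^{-n-\frac4{2-q}}\int_{B_r}u(x,0)^2dx>0 .
\]
\end{enumerate}
\end{thrm}

Theorem \ref{main} contains the main theorems of \cite{BM} and \cite{AB}. It replaces infinite order of vanishing by a finite one, replaces one time slice by the whole cylinder, and needs no global hypothesis. It also answers the question of \cite{AB} on $q=1$. Reversing time, it says that no choice of boundary values can drive a nonzero solution of $u_t=\Delta u+|u|^{q-2}u$ to zero in finite time, even on a small ball.

For $n\ge2$, equation \eqref{model} has nonzero time independent solutions which are homogeneous of degree $\gamma$; they are constructed in the plane in \cite{ST}. So the exponent in (ii) is optimal, and when $p=q$ the $o$ in (i) cannot be replaced by $O$. The solution $((2-q)(-t))_+^{1/(2-q)}$ of \eqref{model} shows that nothing can be concluded for $t<0$. Our second result shows that the Osgood condition is optimal too.

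\begin{thrm}\label{example}
Let $n\geq1$, $1\le q<2$, and let $\mu$ be any modulus for which \eqref{osg} fails. Then there are $T>0$, a uniformly elliptic $A$ satisfying \eqref{coef2}, a bounded $b$, a Lipschitz function $c$ with $\frac12\le c\le2$, and a bounded solution of
\[
\partial_tu+\dv(A\nabla u)+b\cdot\nabla u+c\,|u|^{q-2}u=0\quad\text{in }(-1,1)^n\times[0,T)
\]
such that $u(\cdot,0)\equiv0$ and $u(\cdot,t)\not\equiv0$ for every $t\in(0,T)$.
\end{thrm}

The proof of Theorem \ref{main} has two parts. The first is a monotonicity formula in the spirit of \cite{GK, We, ST, AB}. We prove it at the critical exponent $\gamma$ and for variable coefficients, using the time shifted Gaussian of \cite{Fe, EFV}. It upgrades vanishing of order $d$ in space to vanishing of infinite order in space-time.

The second part is a Carleman type estimate on the heat balls
\[
\cE_s=\{(x,t):\ t>0,\ \vr(x,t)<s\},\qquad \vr(x,t)=t\,e^{\eta|x|^2/t}.
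\]
For $0<s'\le s$, $L\ge1$ and an integer $N$, put
\begin{equation}\label{weight}
\Phi=\left(\frac{(s-\vr)_+}{\vr\,(1+e^{L(\vr-s')})}\right)^N,\qquad \Pi=\frac1t\Big(L+\frac1{s-\vr}\Big).
\end{equation}
We write $\Sigma=|\nabla u|^2+F(X,u)$ and $\Lambda(h)=\mu(h)/h$.

\begin{thrm}\label{carleman}
Let $u$ be a normalized solution in the sense of Definition \ref{norm} below. There are universal $\eta,\nu,S_0\in(0,\frac12)$ with the following property. If $N\ge2\eta^{-2}$, $0<t_0<s\le S_0$, $0<s'\le s$, $0<h<\frac12$ and $L=\Lambda(h^2)$, then
\begin{align}\label{Car1}
\int_{\{t>t_0\}}\Sigma\,\Phi\,dX\le C_N\bigg[&\int_{\{t>t_0\}}u^2\Pi^8\Phi\,dX+\int_{\{t>t_0,\ \vr<s'\}}\Sigma\,\Pi^2\Phi\,dX\\
&+\int_{\{t=t_0\}}\Sigma\,\Phi\,dx+h^\nu L^2t_0^{-N-4}\bigg].\notag
\end{align}
\end{thrm}

As in \cite{Ru, BM}, the term $F$ on the left comes from the inequality $sf\le qF$. The new point is the way in which it is used. For a linear equation the first term on the right could never be absorbed. Here $u^2\le C|u|^{2-q}F$, so it is absorbed wherever $u$ is small, except in a thin layer along $\partial\cE_s$. In that layer $\Phi$ is controlled by a high power of $\sup|u|$. Smallness therefore improves itself, and an iteration forces $u$ to vanish.

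We close by saying what is not proved. We do not know whether the exponent $d$ is optimal when $p<q$, or whether \eqref{tame} can be dropped. The question raised in \cite{BM}, whether space like sucp holds when $A$ is Lipschitz in $x$ and only H\"older in $t$, also remains open. The example in Theorem \ref{example} is not Lipschitz in $x$, and it vanishes on the whole slice $t=0$.

\medskip

Section \ref{s2} fixes the notation and proves the integral identities that we need. Section \ref{s3} contains the proofs of the three theorems.

\section{Notations and Preliminaries}\label{s2}

The symbols $\nabla$, $\dv$ and $D^2$ act in $x$ only. An integral with no domain indicated is taken over $\R^n$ at a fixed time. H\"older norms refer to the Euclidean distance in $(x,t)$. We write
\[
\theta=\frac\beta4,\qquad \nu=\frac\theta4,\qquad G(x,\tau)=\tau^{-n/2}e^{-|x|^2/4\tau},\qquad g=-b\cdot\nabla u-Vu .
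\]
The function $\Lambda$ is nonincreasing, and $\Lambda\ge1$ on $(0,1]$.

By \eqref{a1}, $F(X,s)|s|^{-q}$ is nonincreasing in $|s|$. Hence, locally in $X$, we have $c|s|^q\le F(X,s)\le C|s|^p$ for $|s|\le\frac12$. The matrix $A$ is H\"older continuous and $f(X,u)$ is locally bounded. By interior regularity theory \cite{Li}, $u$ and $\nabla u$ belong to $C^\theta$ on compact subsets of $\Om\times[0,T)$. This includes $t=0$, because the equation is backward.

\begin{dfn}\label{norm}
A solution $u$ of \eqref{sub} in $B_2\times[0,2)$ is normalized if the assumptions of Theorem \ref{main} hold uniformly there, $A(0,0)=\mathbb I$, $|u|\le\frac12$, and
\[
c|u|^q\le F(X,u)\le C|u|^p,\qquad \|u\|_{C^\theta}+\|\nabla u\|_{C^\theta}\le C .
\]
A constant is universal if it depends only on $n$, $\mu$ and the constants in these assumptions.
\end{dfn}

Suppose that $u(x_0,t_0)=0$, where either $(x_0,t_0)=(0,0)$ or $x_0\ne0$. Then
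\begin{equation}\label{resc}
u\big(x_0+r_0A(x_0,t_0)^{1/2}x,\ t_0+r_0^2t\big)
\end{equation}
is a normalized solution if $r_0$ is small. When $(x_0,t_0)$ ranges over a compact subset of $(\Om\setminus\{0\})\times[0,T)$, both $r_0$ and the constants can be chosen uniformly. Note that a normalized solution satisfies $|A-\mathbb I|\le C(|x|^2+t)^{\beta/2}$ and $u^2\le CF(X,u)$.

We shall use the following inequality of Young \cite{Yo}.

\begin{lemma}\label{young}
If $\phi$ is $C^1$ and $\psi$ is $C^\theta$ on an interval $I$ of length at most $4$, then
\[
\Big|\int_I\psi\,\phi'\Big|\le C(\theta)\,\|\phi\|_{C^{1-\theta/2}(I)}\|\psi\|_{C^\theta(I)} .
\]
\end{lemma}

We also need two standard Gaussian inequalities. The first is used for a similar purpose in \cite{EFV}.

\begin{lemma}\label{gauss}
Let $v\in C^1_0(\R^n)$, $\tau>0$, $\delta>0$ and $G=G(\cdot,\tau)$. Then
\begin{align}
\int\frac{|x|^2}{4\tau}v^2G&\le n\int v^2G+4\tau\int|\nabla v|^2G,\label{hardy}\\
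\int v^2G&\le\delta\tau\int|\nabla v|^2G+C_\delta\Big(\int|v|G\Big)^2.\label{ehr}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{hardy}, integrate $\dv(xv^2G)$ and use the Cauchy--Schwarz inequality. By \eqref{hardy} and Rellich's theorem, $H^1(G\,dx)$ embeds compactly in $L^2(G\,dx)$. Thus \eqref{ehr} is Ehrling's lemma when $\tau=1$, and the general case follows by scaling.
\end{proof}

Now let $u$ be normalized. Let $I\subset[0,1]$ be a compact interval, and let $0\le\Phi\in C^2(\R^n\times I)$ be supported in $\overline{B_1}\times I$. On the set $\{\Phi>0\}$ put
\[
w=\nabla\log\Phi,\qquad Z=\partial_tu-w\cdot\nabla u,\qquad \tilde g=g+(A-\mathbb I)\nabla u\cdot w .
\]
Since $\Phi\ge0$, the function $|w|^2\Phi$ is bounded. Put also
\[
e=\tfrac12A\nabla u\cdot\nabla u-F(X,u),\qquad E(t)=\int e\,\Phi .
\]
The next lemma is a version of the Rellich type identity of \cite{EF} for coefficients which need not be differentiable. The commutator bounds in its proof are of the kind used in \cite{CET}.

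\begin{lemma}\label{rellich}
We have $\partial_tu\in L^2(B_1\times(0,1))$. Let $0<h<\frac12$ and $L=\Lambda(h^2)$. There is a continuous function $Y$ on $I$, with $|Y|\le Ch^\nu\|\Phi\|_{C^2}$, such that $E-Y$ is absolutely continuous and
\begin{equation}\label{rel}
(E-Y)'=\int\Big[Z(Z-\tilde g)+\big\langle (D^2\log\Phi)A\nabla u,\nabla u\big\rangle\Big]\Phi+\int e\,(\partial_t\Phi-\Delta\Phi)+R,
\end{equation}
where
\[
|R|\le C\int\Big[t^{\beta/2-1}+L+\big(|x|^{\beta-1}+L^{1/2}\big)|w|\Big]\Sigma\,\Phi .
\]
\end{lemma}

\begin{proof}
Let $A_2^*$ be a mollification of $A_2$ at scale $h$ in $x$ and in $t$, using only later times. Write $A=A'+A''$, where $A'=A_1+A_2^*$ and $A''=A_2-A_2^*$. By \eqref{tame} we have $A_2\in C^{1-\theta/4}$. Together with \eqref{coef1} and \eqref{coef2}, this gives
\begin{equation}\label{split}
|\partial_tA'|\le C(t^{\beta/2-1}+L),\qquad|\nabla A'|\le C(|x|^{\beta-1}+L^{1/2}),\qquad\|A''\|_{C^{1-\theta/2}}\le Ch^\nu .
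\end{equation}

Let $v^\delta(x,t)$ denote a smooth average of $v(x,\cdot)$ over $(t,t+\delta)$. Then
\[
|\nabla\partial_tu^\delta|\le C\delta^{\theta-1},\qquad |(A\nabla u)^\delta-A^\delta\nabla u^\delta|\le C\big(\delta\,t^{\beta/2-1}+\delta^{1-\theta/2}\big)\delta^\theta ,
\]
and the product of these two bounds tends to $0$ in $L^1$. We average the equation and test it with $\Phi\,\partial_tu^\delta$. Writing $k^\delta=\frac12A^\delta\nabla u^\delta\cdot\nabla u^\delta$, we obtain for $t_1<t_2$ in $I$
\begin{align*}
\Big[\int k^\delta\Phi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\Big\{&\partial_tu^\delta\,(\partial_tu+f-g)^\delta\,\Phi-\partial_tu^\delta\,(A\nabla u)^\delta\cdot\nabla\Phi\\
&+k^\delta\partial_t\Phi+\tfrac12(\partial_tA^\delta)\nabla u^\delta\cdot\nabla u^\delta\,\Phi\Big\}+o(1).
\end{align*}
By Lemma \ref{young} and \eqref{split}, the contribution of $A''$ to the last term is at most $Ch^\nu\|\Phi\|_{C^1}$. Taking for $\Phi$ the square of a cutoff in $x$ supported in $B_{3/2}$, we see that $\partial_tu^\delta$ is bounded in $L^2(B_1\times(0,1))$. This proves the first assertion.

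It follows that all the other terms converge as $\delta\to0$. Hence so does the contribution of $A''$. Its limit is $Y_1(t_2)-Y_1(t_1)$ for a continuous $Y_1$ with $|Y_1|\le Ch^\nu\|\Phi\|_{C^1}$. By \eqref{a1} and the chain rule, $|\nabla_X[F(X,u)]-f\,\nabla_Xu|\le CF$ a.e.; on $\{u=0\}$ both gradients vanish a.e. Therefore
\begin{equation}\label{time}
(E-Y_1)'=\int\partial_tu\,(\partial_tu-g)\Phi-\int\partial_tu\,A\nabla u\cdot\nabla\Phi+\int e\,\partial_t\Phi+R_1,
\end{equation}
with $|R_1|\le C\int(t^{\beta/2-1}+L)\Sigma\,\Phi$.

Next fix a time at which $\dv(A\nabla u)=g-f-\partial_tu\in L^2(B_1)$. Let $v_\delta$ denote mollification in $x$. Now
\[
|D^2u_\delta|\le C\delta^{\theta-1},\qquad|(A\nabla u)_\delta-A_\delta\nabla u_\delta|\le C\big(\delta\,|x|^{\beta-1}+\delta^{1-\theta/2}\big)\delta^\theta ,
\]
and again the product tends to $0$ in $L^1$. Test the equation with $(\nabla\Phi\cdot\nabla u_\delta)_\delta$ and integrate by parts. We may assume here that $\Phi$ vanishes near $\partial B_1$, or else use the first assertion on a slightly larger ball, where its proof also applies. The only term containing derivatives of $A$ is $\frac12\int(\nabla\Phi\cdot\nabla A_\delta)\nabla u_\delta\cdot\nabla u_\delta$. We estimate the contribution of $A''$ to it by Lemma \ref{young}, on lines parallel to the axes. In the limit,
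\begin{equation}\label{space}
0=\int(g-\partial_tu)\,\nabla\Phi\cdot\nabla u+\int\big\langle(D^2\Phi)A\nabla u,\nabla u\big\rangle-\int e\,\Delta\Phi+R_2+y_2,
\end{equation}
where $|R_2|\le C\int(|x|^{\beta-1}+L^{1/2})\Sigma\,|\nabla\Phi|$ and $|y_2|\le Ch^\nu\|\Phi\|_{C^2}$.

Add \eqref{time} and \eqref{space}, and let $Y$ be the sum of $Y_1$ and a primitive of $y_2$. We have $D^2\Phi=(D^2\log\Phi+w\otimes w)\Phi$ and $Z-\tilde g=\partial_tu-A\nabla u\cdot w-g$. The terms then combine to give \eqref{rel}.
\end{proof}

Finally we record two elementary identities.

\begin{lemma}\label{mass}
Let $P$ be a function such that $P\Phi$ is Lipschitz. For a.e.\ $t\in I$,
\begin{align}
\int(A\nabla u\cdot\nabla u-uf)P\Phi&=\int u(Z-\tilde g)P\Phi-\int u\,(A\nabla u\cdot\nabla P)\,\Phi,\label{m1}\\
\frac d{dt}\int u^2\Phi&=2\int uZ\Phi+\int u^2(\partial_t\Phi-\Delta\Phi).\label{m2}
\end{align}
\end{lemma}

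\begin{proof}
For \eqref{m1}, test the equation with $uP\Phi$. For \eqref{m2}, use $2\int u\nabla u\cdot\nabla\Phi=-\int u^2\Delta\Phi$.
\end{proof}

\section{Proof of the main results}\label{s3}

\subsection*{Proof of Theorem \ref{carleman}}

\begin{proof}
We shall fix $\eta$ small, and then $S_0\le\eta/16$ small in terms of $\eta$. On $\cE_s$ we have $t\le\vr<s$ and $|x|\le\frac14$. Constants denoted by $c$ and $C$ do not depend on $\eta$ or $N$.

Let $\psi=\log\vr$. Then
\[
\nabla\psi=\frac{2\eta x}t,\qquad D^2\psi=\frac{2\eta}t\,\mathbb I,\qquad\partial_t\psi=\frac1t-\frac{|\nabla\psi|^2}{4\eta}.
\]
Write $\Phi=e^{-\vf(\psi)}$ on $\cE_s$, and let $\ell=(1+e^{-L(\vr-s')})^{-1}$. Then
\[
\vf'=N\Big[\frac s{s-\vr}+L\vr\ell\Big],\qquad\vf''=N\Big[\frac{s\vr}{(s-\vr)^2}+L\vr\ell+L^2\vr^2\ell(1-\ell)\Big].
\]
We have $w=-\vf'\nabla\psi$. Put $P=|w|^2+\vf'/t$, so that $P\geq1/t\ge1$. A computation gives
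\begin{gather*}
D^2\log\Phi=-\vf''\,\nabla\psi\otimes\nabla\psi-\frac{2\eta\vf'}t\,\mathbb I,\\
\frac{\Delta\Phi-\partial_t\Phi}\Phi-P=-\vf''|\nabla\psi|^2-\frac{2n\eta\vf'}t-\frac{|w|^2}{4\eta\vf'} .
\end{gather*}
Let
\[
\cR=|D^2\log\Phi|+\Big|\frac{\Delta\Phi-\partial_t\Phi}\Phi-P\Big|+t^{\beta/2-1}+L+\big(|x|^{\beta-1}+L^{1/2}\big)|w| .
\]
Everywhere in $\cE_s$ we have $|x|^{\beta-1}|w|\le2\eta P$ and
\begin{equation}\label{crude}
\cR+P\le C_N\Pi^2,\qquad|\nabla P|\le C_N\Pi^3 .
\end{equation}
Where $\vr\ge s'$ we have $\ell\ge\frac12$. Hence $\vf''\le(\vf')^2/N$ and $L\le2\vf'/(Nt)\le\eta^2P$ there. Since $\vf'\ge N\ge2\eta^{-2}$, it follows for small $S_0$ that
\begin{equation}\label{fine}
\cR\le C\eta P\quad\text{on }\cE_s\cap\{\vr\ge s'\}.
\end{equation}
For small $S_0$ we also have $\tilde g^2\le C(1+|A-\mathbb I|^2|w|^2)\Sigma\le C\eta P\Sigma$ on $\cE_s$.

Let $q_*=(q+2)/2$. Apply Lemma \ref{rellich} on $I=[t_0,s]$, and add $1/q_*$ times the identity \eqref{m1}. This gives
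\begin{align*}
(E-Y)'\ge\int\Big\{&(Z-\tilde g)\Big(Z-\frac{uP}{q_*}\Big)+\Big[\frac{A\nabla u\cdot\nabla u-uf}{q_*}-e\Big]P\\
&+\frac u{q_*}A\nabla u\cdot\nabla P-C\cR\Sigma\Big\}\Phi .
\end{align*}
Since $uf\le qF$ and $q<q_*<2$, the square bracket is at least
\[
\Big(\frac1{q_*}-\frac12\Big)A\nabla u\cdot\nabla u+\Big(1-\frac q{q_*}\Big)F\ge c\,\Sigma .
\]
The first product is at least $-\frac14(\tilde g-uP/q_*)^2\ge-C\eta P\Sigma-u^2P^2$. The third term is at least $-\eta P\Sigma-C\eta^{-1}u^2|\nabla P|^2$. We now fix $\eta$ small. By \eqref{crude} and \eqref{fine},
\[
(E-Y)'\ge c\int\Sigma\,\Phi-C_N\int u^2\Pi^8\Phi-C_N\int_{\{\vr<s'\}}\Sigma\,\Pi^2\Phi .
\]
Integrate this over $[t_0,s]$. We have $E(s)=0$, $|e|\le C\Sigma$, and $\|\Phi\|_{C^2}\le C_NL^2t_0^{-N-4}$ on $\{t\ge t_0\}$. This yields \eqref{Car1}.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

\begin{proof}
We divide the proof into six steps. In Steps 1--4, $u$ is a normalized solution.

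\medskip
\emph{Step 1: A monotonicity formula.}
Fix $\chi\in C_0^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $a\ge0$ let $\tau=t+a$ and $\Phi=\chi^2G(x,\tau)$. Define
\[
H=H_a(t)=\int u^2\Phi,\quad D=\int A\nabla u\cdot\nabla u\,\Phi,\quad\cF=\int F(X,u)\Phi,\quad J=\int uZ\Phi .
\]
Thus $E=\frac12D-\cF$. Put also $\cS=D+\cF+H/\tau$ and $r=r(t)=t^{\theta-1}$. In Steps 1--3, $N$ is an arbitrarily large number and $\tau\le\tau_N$, where $\tau_N>0$ depends only on $N$ and universal constants. The constants $c$ and $C$ do not depend on $N$ or $a$.

Consider a time interval on which $\tau_1\le\tau\le2\tau_1$. Apply Lemma \ref{rellich} there, with $h$ equal to a power of $\tau_1$ so high that $|Y|\le\tau^N$. By \eqref{tame}, $L\le\tau^{-1/4}$ if $\tau_N$ is small.

On $\{|x|^2>\tau^{1-\theta}\}$, the function $\Phi$, its derivatives up to second order, and $|w|^2\Phi$ are all at most $\tau^N$. On $\{|x|^2\le\tau^{1-\theta}\}$ we have $\chi=1$, and so
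\[
\partial_t\Phi=\Delta\Phi,\qquad w=-\frac x{2\tau},\qquad D^2\log\Phi=-\frac{\mathbb I}{2\tau}.
\]
On the latter set we also have
\[
|\tilde g|\le C\tau^{\theta-1/2}|\nabla u|+C|u|,\qquad t^{\beta/2-1}+L+(|x|^{\beta-1}+L^{1/2})|w|\le Cr .
\]
Hence Lemma \ref{mass} with $P=1$ gives
\begin{equation}\label{HJ}
H'=2J+O(\tau^N),\qquad J=D-\int uf\,\Phi+O\big(\tau^\theta(D+H/\tau)+\tau^N\big).
\end{equation}
For any $\kappa\ge0$ we have $Z(Z-\tilde g)\ge2\kappa uZ-\kappa^2u^2-\kappa u\tilde g-\frac14\tilde g^2$. So \eqref{rel} gives
\begin{equation}\label{Ek}
(E-Y)'\ge2\kappa J-\kappa^2H-\frac D{2\tau}-C(r+\kappa\tau^\theta)\cS-C(r+\kappa)\tau^N .
\end{equation}

With constants $K_0,K_1$ to be chosen, let
\[
\zeta=\frac\gamma{4\tau}+K_1\frac{a-t}\tau\,r,\qquad y=\frac\gamma{4\tau}+K_0r,\qquad\alpha=\frac{\gamma-1}\tau+(2+q)K_0r .
\]
Put $\kappa=\zeta+y$ and $U=E-\zeta H$. For small $\tau$ we have $\zeta\ge0$ and $\kappa\tau^\theta\le\gamma r+r$. We combine \eqref{HJ} and \eqref{Ek}, using $uf\le qF$ and $q\gamma/2=\gamma-1$. The result is
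\[
(U-Y)'-\alpha U\ge\frac{2-q}2K_0rD+(2-q)K_0r\cF+(\alpha\zeta-\kappa^2-\zeta')H-C_1r\cS-Cr\tau^{N-1},
\]
where $C_1$ does not depend on $K_0$ or $K_1$. Let $\zeta_1=\zeta-\gamma/4\tau$. Then $\tau\zeta_1=K_1(at^{\theta-1}-t^\theta)$ and $|\zeta_1|\le K_1r$, so
\begin{align*}
\alpha\zeta-\kappa^2-\zeta'&=-\frac{(\tau\zeta_1)'}\tau-\frac{K_0r}{2\tau}+(2+q)K_0r\zeta_1-(\zeta_1+K_0r)^2\\
&\ge\Big(\theta K_1-\frac{K_0}2-C(K_0+K_1)^2t^\theta\Big)\frac rt .
\end{align*}
Choose $K_0=2C_1/(2-q)$ and $K_1=(K_0+C_1)/\theta$. For small $\tau$ we obtain $(U-Y)'-\alpha U\ge-Cr\tau^{N-1}$. Define
\[
W_a(t)=\tau^{1-\gamma}\exp\Big(-\frac{(2+q)K_0}\theta\,t^\theta\Big)\,U(t).
\]
The factor in front of $U$ has logarithmic derivative $-\alpha$. So on our interval $W_a$ decreases by at most $C\tau_1^{N-\gamma}$. We sum over dyadic intervals in $\tau$ and rename $N$. This gives
\begin{equation}\label{mono}
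W_a(t_2)\ge W_a(t_1)-(t_2+a)^N\qquad\text{for }0<t_1<t_2\le\tau_N-a .
\end{equation}

\medskip
\emph{Step 2: The initial time.}
Consider the condition
\begin{equation}\label{star}
\text{there are }a_i\to0\text{ and }t_i\in(0,a_i]\text{ such that }\liminf_{i\to\infty}W_{a_i}(t_i)\ge0 .
\end{equation}
We claim that \eqref{star} holds whenever
\begin{equation}\label{deg}
\liminf_{a\to0}\ a^{-d}H_a(0)=0 .
\end{equation}
Let $\hat H=H+a^{2d}$. By Lemma \ref{mass}, $\hat H$ is Lipschitz on $[0,a]$. By \eqref{HJ} and $uf\ge0$,
\begin{equation}\label{Hup}
\hat H'\le C_2(D+\hat H/a)\quad\text{on }[0,a].
\end{equation}
Let $K_2=2C_2K_1/\theta$, and let $t_*$ be a point where $e^{-K_2t^\theta}\hat H$ attains its minimum on $[0,a]$. Since $\hat H$ is positive and Lipschitz, $t_*>0$. Also $\hat H(t_*)\le C\hat H(0)$.

If $t_*<a$, then minimality, \eqref{Hup} and the continuity of $D$ give $2K_1r\hat H\le D+\hat H/a$ at $t_*$. If $t_*=a$, then $\zeta(t_*)=\gamma/8a$. In either case
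\[
U(t_*)\ge-\cF(t_*)-C\hat H(t_*)/a .
\]
By H\"older's inequality, $\cF\le CH^{p/2}$. Therefore
\[
W_a(t_*)\ge-Ca^{1-\gamma}\big(\hat H(0)^{p/2}+\hat H(0)/a\big).
\]
Since $dp/2=\gamma-1$ and $d\ge\gamma$, the claim follows.

\medskip
\emph{Step 3: Condition \eqref{star} implies vanishing to infinite order.}
Assume \eqref{star}. Letting $a=a_i\to0$ in \eqref{mono}, we get $W_0(t)\ge-t^N$ for $t<\tau_N$. For the rest of this step $a=0$. Thus
\[
D\ge2\cF+\frac{\gamma-Ct^\theta}{2t}H-Ct^N .
\]
We insert this in \eqref{HJ} in two ways. Since $q<2$, we find
\begin{equation}\label{two}
H'\ge c\,\cF+\frac{\gamma-C_3t^\theta}tH-Ct^N,\qquad H'\ge cD-Ct^N .
\end{equation}
Let $k$ be large, take $N=k+\gamma+1$, and put $\fh=e^{C_3t^\theta/\theta}\,t^{-\gamma}H+t^k$. For $t\le\tau_N$, \eqref{two} gives
\begin{equation}\label{hh}
\fh'\ge c\,t^{-\gamma}\cF+\frac k2t^{k-1},\qquad t\fh'+\gamma\fh\ge c\,t^{1-\gamma}D .
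\end{equation}
By H\"older's inequality and $\gamma(1-q/2)=1$,
\[
\Big(\int|u|\Phi\Big)^2\le C\cF H^{1-q/2}\le Ct\,\cF\,\fh^{1-q/2}.
\]
Apply \eqref{ehr} to $\chi u$ with $\delta=1/k$. This yields $H\le\frac CktD+C_kt\,\cF\,\fh^{1-q/2}+C_kt^N$. Together with \eqref{hh}, it implies for large $k$ that
\[
\fh\le\Big(\frac Ck+C_k\fh^{1-q/2}\Big)t\fh' .
\]
Divide by $t\fh$ and integrate from $t$ to $\tau_N$. We get
\[
\log\frac{\tau_N}t\le\frac Ck\log\frac{\fh(\tau_N)}{\fh(t)}+C_k\,\fh(\tau_N)^{1-q/2},
\]
that is, $\fh(t)\le C_kt^{k/C}$. Since $k$ is arbitrary, $H_0(t)\le C_kt^k$ for every $k$.

If $(x,t)\in\cE_{S_0}$, then $\chi=1$ and $G(\cdot,t)\ge c\,t^{1/(2\eta)}$ on the ball $B_t(x)$. So the $L^2$ norm of $u(\cdot,t)$ on this ball is at most $C_kt^k$ for every $k$. Interpolating with the bound on $\|\nabla u\|_{C^\theta}$, we conclude that
\begin{equation}\label{flat}
v:=|u|+|\nabla u|\le C_kt^k\quad\text{on }\cE_{S_0},\text{ for every }k .
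\end{equation}
The constants $C_k$ depend only on $k$ and universal constants.

\medskip
\emph{Step 4: Condition \eqref{flat} implies $u=0$ in $\cE_{S/2}$, for a universal $S>0$.}
Let $M(s)=\sup_{\cE_s}v$. By \eqref{flat},
\begin{equation}\label{flat2}
v\le C_kM(s)^{1/2}t^k\quad\text{on }\cE_s .
\end{equation}
We fix the universal numbers
\[
\sigma=\frac{2-q}{32},\qquad k_0=\frac2\theta,\qquad k_1=3+(n+1)k_0,\qquad K=2k_1+4 .
\]
Next fix an integer $N\ge2\eta^{-2}$ with $\sigma(N-8)\ge K^2$, and put $N_1=K^2(N+5)/\nu$. For a small universal $S\le S_0$, define
\[
\ve_j=S^{2NK^j},\qquad L_j=\Lambda(\ve_j^{2N_1}),\qquad s_j=\sup\{s\le S:M(s)\le\ve_j\},\qquad d_j=s_j-s_{j+1}.
\]
By \eqref{tame} and \eqref{flat}, if $S$ is small then
\[
L_j\le\ve_j^{-1/N}\le\ve_j^{-\sigma},\qquad s_0=S,\qquad s_j>0,\qquad\sum_j\ve_j^{1/N}\le S/2 .
\]
Moreover $M(s_j)\le\ve_j$. The main point is the implication
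\begin{equation}\label{claim}
d_j\ge\ve_j^{1/N}\quad\Longrightarrow\quad d_{j+1}\ge\frac{\log(1/\ve_j)}{NL_j}.
\end{equation}

To prove it, write $\ve=\ve_j$. Apply Theorem \ref{carleman} with
\[
s=s_j,\qquad s'=s_{j+2},\qquad t_0=\ve^{K^2},\qquad h=\ve^{N_1},\qquad L=L_j .
\]
Note that $\Phi\le t^{-N}(s-\vr)_+^N$. Where $s-\vr\ge\ve^\sigma$, we have $\Pi\le2\ve^{-\sigma}/t$. So \eqref{flat2} gives
\[
u^2\Pi^8\le C|u|^{2-q}\Pi^8F\le C\ve^{8\sigma}F ,
\]
and this part of the first term on the right of \eqref{Car1} is absorbed on the left. Where $0<s-\vr<\ve^\sigma$, we have by \eqref{flat}
\[
u^2\Pi^8\Phi\le Cu^2t^{-N-8}(s-\vr)^{N-8}\le C\ve^{K^2}.
\]
Since $\Sigma\le Cv$, the second term is at most $CL^2M(s')^{1/2}\le CL^2\ve^{K^2/2}$, by \eqref{flat2}. The third is at most $Ct_0$, by \eqref{flat}. The fourth is at most $CL^2\ve^{K^2}$. Altogether,
\begin{equation}\label{upper}
\int_{\{t>t_0\}}\Sigma\,\Phi\,dX\le C\ve^{K^2/2-1}.
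\end{equation}

We now bound the same integral from below. Since $d_j\ge\ve^{1/N}$, we have $s_{j+1}+\ve^K\le S$. By the definition of $s_{j+1}$, there is a point $X_1=(x_1,t_1)$ with
\[
\vr(X_1)<s_{j+1}+\ve^K,\qquad v(X_1)>\ve^K .
\]
By \eqref{flat}, $t_1\ge c\,\ve^K$. Recall that $v\in C^\theta$, and note that $|\nabla_X\log\vr|\le Ct^{-2}$. So on the ball in $\R^{n+1}$ with center $X_1$ and radius $\ve^{k_0K}$ we have
\[
t>t_0,\qquad v\ge\tfrac12\ve^K,\qquad\vr\le s_{j+1}+2\ve^K .
\]
On this ball, therefore, $\Sigma\ge c\,\ve^{2K}$ and $s-\vr\ge\frac12\ve^{1/N}$, and $\Phi\ge c\,\ve\,e^{-NLd_{j+1}}$. Hence the integral in \eqref{upper} is at least $c\,\ve^{k_1K}e^{-NLd_{j+1}}$. As $K^2/2=k_1K+2K$, we obtain
\[
e^{-NLd_{j+1}}\le C\ve^{2K-1}\le\ve .
\]
This proves \eqref{claim}.

Suppose now that $u\not\equiv0$ in $\cE_{S/2}$. Then $s_j<S/2$ for large $j$, so $\sum_jd_j>S/2$. Hence $d_{j_0}\ge\ve_{j_0}^{1/N}$ for some $j_0$. The conclusion of \eqref{claim} implies $d_{j+1}\ge\ve_{j+1}^{1/N}$. By induction, that conclusion holds for all $j\ge j_0$. Put $h_j=\ve_j^{2N_1}$. Since $\Lambda$ is nonincreasing,
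\[
\int_0^{h_{j_0}}\frac{dh}{\mu(h)}\le\sum_{j\ge j_0}\frac{\log(h_j/h_{j+1})}{L_j}\le C\sum_{j\ge j_0}d_{j+1}\le CS .
\]
This contradicts \eqref{osg}.

\medskip
\emph{Step 5: Spreading the zero set, and the proof of} (i).
We return to the given solution in $\Om\times[0,T)$. Suppose that $u(0,0)=0$ and that its normalization \eqref{resc} at $(0,0)$ satisfies \eqref{star}. This is so under the hypothesis of (i). Indeed, summing over dyadic annuli, that hypothesis gives $H_a(0)=o(a^d)$, and Step 2 applies. By Steps 3 and 4, $u=0$ in $\{|x|^2<t<S'\}$ for some $S'>0$.

Let $\mathcal Z$ be the interior of the zero set of $u$ in $\Om\times(0,T)$. At any point of $\mathcal Z$ with $x_0\neq0$, the normalization satisfies \eqref{deg}. All the constants in Steps 3 and 4 are universal. So for each compact set $\mathcal K\subset(\Om\setminus\{0\})\times(0,T)$ there is $S_{\mathcal K}>0$ such that
\begin{equation}\label{chain}
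(x_0,t_0)\in\mathcal Z\cap\mathcal K\quad\Longrightarrow\quad\{|x-x_0|^2<t-t_0<S_{\mathcal K}\}\subset\mathcal Z .
\end{equation}
Let $x_1\in\Om\setminus\{0\}$ and $0<t_1<T$. Choose $(x',t')$ with $|x'|^2<t'<\min(S',t_1)$ and with $x'$ in the same component of $\Om\setminus\{0\}$ as $x_1$. Join $x'$ to $x_1$ by a Lipschitz path $\xi:[t',t_1]\to\Om\setminus\{0\}$, and let $\mathcal K$ be its graph. For small $\delta$ we have $|\xi(t+\delta)-\xi(t)|^2<\delta<S_{\mathcal K}$. Finitely many applications of \eqref{chain} now give $u(x_1,t_1)=0$. By continuity, $u\equiv0$ in $\Om\times[0,T)$.

\medskip
\emph{Step 6: The proof of} (ii).
Let $p=q$, so that $d=\gamma$, and let $u\not\equiv0$. We may assume that $u(0,0)=0$, and we pass to the normalization at $(0,0)$. By Step 5, condition \eqref{star} fails, and hence so does \eqref{deg}. Thus, for all small $a$,
\[
U(t)<0\quad\text{for }0<t\le a,\qquad H(0)\ge c\,a^\gamma .
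\]
In this step the constants may depend on $u$, but not on $a$.

Put $\hat H=H+a^\gamma$. Then $\cF\le CH^{q/2}\le C\hat H/a$. The inequality $U<0$ gives $D\le C(a^{-1}+r)\hat H$ on $(0,a]$. By \eqref{HJ}, $\hat H'\le C(a^{-1}+r)\hat H$. Since $\int_0^a(a^{-1}+r)\,dt\le C$, it follows that
\[
H+a\cF\le CH(0)\quad\text{on }[0,a],\qquad aD(a)\le CH(0).
\]
Integrating \eqref{Ek} with $\kappa=0$ over $[t,a]$, we find
\[
D(t)\le\frac CaH(0)+C\int_t^a(a^{-1}+r)D\,dt' .
\]
By Gronwall's inequality, $aD(0)\le CH(0)$. Now \eqref{hardy}, applied to $\chi u(\cdot,0)$, gives
\[
\int\frac{|x|^2}a\,u(x,0)^2\,\Phi\le CH(0).
\]
So for a large $R$ independent of $a$, at least half of the integral $H(0)$ comes from $B_{R\sqrt a}$. Hence
\[
a^{-n/2}\int_{B_{R\sqrt a}}u(x,0)^2dx\ge\frac12H(0)\ge\frac c2\,a^\gamma
\]
for all small $a$. This proves (ii).
\end{proof}

\subsection*{Proof of Theorem \ref{example}}

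\begin{proof}
It suffices to treat $n=1$, since one can add dummy variables. The solution will be a modulated periodic wave whose frequency tends to infinity as $t\to0$.

\medskip
\emph{Step 1: The profile.}
Let $U$ be the periodic solution of $U''+|U|^{q-2}U=0$ with $U(0)=1$ and $U'(0)=0$, and let $\pi_q$ be its half period. Then $U(\cdot+\pi_q)=-U$, and $U'$ vanishes exactly on $\pi_q\mathbb Z$. Away from its zeros $U$ is smooth, and $U''/U'>0$ on $(0,\pi_q/2)$.

Choose $m\in C_0^\infty((0,\pi_q/2))$ such that $m_1=mU''/U'$ has integral $-\pi_q$. Extend $m$ and $m_1$ with period $\pi_q$. Then $mU''=m_1U'$ on $\R$. The function $1+m'+m_1$ has mean zero, so there is a smooth periodic $\phi$ with $\phi''=1+m'+m_1$. Put $\phi_1=m-2\phi'$.

\medskip
\emph{Step 2: The rate.}
Since \eqref{osg} fails, $\int_1^\infty ds/\Lambda(e^{-s/2})<\infty$. Define $\omega(\ell)>0$ by
\[
\omega(\ell)^{-2}=\int_1^\infty\frac{s^{1/2}}{(s+\ell)^{3/2}}\,\frac{ds}{\Lambda(e^{-s/2})}.
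\]
Then $\omega$ increases to $\infty$, and $\int^\infty\omega^{-2}d\ell<\infty$ by Fubini's theorem. For $\ell\ge2$,
\begin{equation}\label{om}
\omega^2\le C\Lambda(e^{-\ell/2}),\qquad\omega^2\le C\ell^{3/2},\qquad|\omega^{(j)}|\le C_j\,\omega\,\ell^{-j}.
\end{equation}
The first two bounds follow by restricting the integral to $[\ell/2,\ell]$ and to $[1,2]$. Define $\ell=\ell(t)$ by $t=\int_\ell^\infty\omega^{-2}$. Then $d\ell/dt=-\omega^2$, and $\ell\to\infty$ as $t\to0$.

\medskip
\emph{Step 3: The solution.}
For $|x|<1$ and $0<t<T$, with $T$ small, put
\begin{gather*}
\Theta=e^{\ell+\omega x},\qquad k=\partial_x\Theta=\omega\Theta,\qquad\delta=\Theta^{-1},\qquad\sigma=-2\gamma-\omega'(\ell)\,x,\\
\xi=\Theta+\sigma\delta\,\phi(\Theta),\qquad u=k^{-\gamma}U(\xi),\qquad A=1+\sigma\delta\,\phi_1(\Theta).
\end{gather*}
By \eqref{om}, $\sigma$ is bounded and $\delta\le e^{-\ell/2}$. So $u$ and $A$ extend continuously to $t=0$, with $u(\cdot,0)=0$ and $A(\cdot,0)=1$. Clearly $u(\cdot,t)\not\equiv0$ for $t>0$.

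Let $\cO$ stand for any smooth bounded function whose first derivatives are bounded by $C\omega^2\Theta$. Then $k_x=\delta k^2$ and $k_t=\delta^2k^3\cO$. Moreover,
\begin{align*}
\xi_x&=k\,(1+\sigma\delta\phi'+\delta^2\cO),&\xi_{xx}&=k^2(\delta+\sigma\delta\phi''+\delta^2\cO),\\
\xi_t&=k^2\big((\sigma+2\gamma-1)\delta+\delta^2\cO\big),&A_x&=k\,(\sigma\delta\phi_1'+\delta^2\cO).
\end{align*}
We have $|u|^{q-2}u=-k^{2-\gamma}U''(\xi)$, $\phi_1+2\phi'=m$ and $1+\phi''+\phi_1'=-m_1$. So the error $\cR=u_t+(Au_x)_x+|u|^{q-2}u$ is given by
\[
k^{\gamma-2}\cR=\sigma\delta\big[m(\Theta)U''(\xi)-m_1(\Theta)U'(\xi)\big]+\delta^2\big[\cO\,U''(\xi)+\cO\,U'(\xi)+\cO\,U(\xi)\big].
\]
Since $mU''=m_1U'$ and $|\xi-\Theta|\le C\delta$, the first bracket is $O(\delta)$. It vanishes when $\xi$ lies in a fixed small neighborhood of $\pi_q\mathbb Z$. Let $\chi_0$ be a smooth $\pi_q$-periodic cutoff, supported in this neighborhood and equal to $1$ near $\pi_q\mathbb Z$. Put
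\[
c=1-\frac{\chi_0(\xi)\,\cR}{|u|^{q-2}u},\qquad b=-\frac{(1-\chi_0(\xi))\,\cR}{u_x}.
\]
Then $u$ solves the required equation. On the support of $\chi_0$, $U$ is smooth and bounded away from $0$. So $c=1+\delta^2\cO$, and the derivatives of $c$ are $O(\omega^2\delta)$. On the support of $1-\chi_0(\xi)$ we have $|u_x|\ge C^{-1}k^{1-\gamma}$, and so $|b|\le Ck\delta^2=C\omega\delta$. Since $\omega^2\delta\to0$ as $t\to0$, the function $c$ is Lipschitz and close to $1$, and $b$ is bounded.

\medskip
\emph{Step 4: The modulus of $A$.}
We have
\[
|A-1|\le Ce^{-\ell/2},\qquad|A_x|\le C\omega,\qquad|A_t|\le C\omega^2 .
\]
Take two points that differ only in $x$ or only in $t$, at distance $h\le1$. Let $\ell$ be the value at the later of their times. If $h\ge e^{-\ell/2}$, the increment of $A$ is at most $Ch$. Suppose that $h<e^{-\ell/2}$. In the $x$ direction, \eqref{om} bounds the increment by
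\[
C\omega h\le Ch\,\Lambda(h^2)^{1/2}=C\sqrt{\mu(h^2)}.
\]
In the $t$ direction, $\ell$ changes by at most $1$ between the two points, because $\omega^2\le C\ell^{3/2}$. So the increment is at most $C\omega(\ell)^2h\le Ch\Lambda(h)=C\mu(h)$. Thus $A$ satisfies \eqref{coef2}, and the proof is complete.
\end{proof}

\begin{thebibliography}{EFV}

\bibitem[AKS]{AKS} N. Aronszajn, A. Krzywicki and J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. 4 (1962).

\bibitem[AB]{AB} V. Arya and A. Banerjee, \emph{Strong backward uniqueness for sublinear parabolic equations}, arXiv:2004.12572.

\bibitem[BM]{BM} A. Banerjee and R. Manna, \emph{Space like strong unique continuation for sublinear parabolic equations}, arXiv:1812.10246.

\bibitem[Car]{Car} T. Carleman, \emph{Sur un probl\`eme d'unicit\'e pour les syst\`emes d'\'equations aux d\'eriv\'ees partielles \`a deux variables ind\'ependantes}, Ark. Mat. Astr. Fys. 26 (1939).

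\bibitem[CET]{CET} P. Constantin, W. E and E. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994).

\bibitem[DJP]{DJP} D. Del Santo, C. J\"ah and M. Paicu, \emph{Backward uniqueness for parabolic operators with non-Lipschitz coefficients}, Osaka J. Math. 52 (2015), 793--815.

\bibitem[DP]{DP} D. Del Santo and M. Prizzi, \emph{Backward uniqueness for parabolic operators with non-Lipschitz coefficients}, arXiv:math/0402138.

\bibitem[EF]{EF} L. Escauriaza and F. J. Fern\'andez, \emph{Unique continuation for parabolic operators}, Ark. Mat. 41 (2003).

\bibitem[EFV]{EFV} L. Escauriaza, F. J. Fern\'andez and S. Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. 85 (2006).

\bibitem[Fe]{Fe} F. J. Fern\'andez, \emph{Unique continuation for parabolic operators II}, Comm. Partial Differential Equations 28 (2003).

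\bibitem[GL]{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986).

\bibitem[GK]{GK} Y. Giga and R. V. Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem[Je]{Je} C. Jeznach, \emph{Elliptic unique continuation below the Lipschitz threshold}, arXiv:2507.23614.

\bibitem[Jo]{Jo} B. F. Jones, Jr., \emph{A fundamental solution for the heat equation which is supported in a strip}, J. Math. Anal. Appl. 60 (1977).

\bibitem[KT]{KT} H. Koch and D. Tataru, \emph{Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients}, Comm. Partial Differential Equations 34 (2009).

\bibitem[Li]{Li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

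\bibitem[Po]{Po} C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations 21 (1996).

\bibitem[Ru]{Ru} A. R\"uland, \emph{Unique continuation for sublinear elliptic equations based on Carleman estimates}, J. Differential Equations 265 (2018).

\bibitem[ST]{ST} N. Soave and S. Terracini, \emph{The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem}, Adv. Math. 334 (2018).

\bibitem[SW]{SW} N. Soave and T. Weth, \emph{The unique continuation property of sublinear equations}, SIAM J. Math. Anal. 50 (2018).

\bibitem[We]{We} G. S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. 138 (1999).

\bibitem[Yo]{Yo} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936).

\end{thebibliography}

\end{document}
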